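\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\id{\,\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\G{\mathcal{G}}
\def\T{\mathcal{T}}
\def\one{\mathbf{1}}
\def\kmax{k_{\max}}
\def\kmin{k_{\min}}
\def\ang{\operatorname{ang}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Summation and hyperasymptotics for difference equations]{Summation and hyperasymptotics\\ for linear difference equations\\ with an arbitrary Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solutions of a linear difference equation may grow like different powers of the gamma function. The formal solutions then have \'Ecalle's level $1^+$ and are in general not Borel summable, and the recessive solutions lie beyond every exponential order. We treat all linear difference equations whose coefficients are meromorphic at infinity, with no condition on the Newton polygon or on the characteristic roots. After multiplication of the unknown by a power of the gamma function, every such equation is the Mellin transform of a differential system in a Hilbert space with finitely many exponential factors. It follows that the formal solutions, written as generalised inverse factorial series, are summed by ordinary multisummation with finitely many singular directions, and that their sums form a fundamental system. We derive hyperasymptotic expansions of these sums, with remainder estimates that are uniform in the level. The expansions attain factorial accuracy and determine the solutions uniquely. An example shows that the number of levels used is of the optimal order.
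\end{abstract}

\maketitle

\section{Introduction}

Our subject is the general linear difference equation
\begin{equation}\label{eq}
w(z+n)+\sum_{k=0}^{n-1}f_k(z)w(z+k)=0,
\end{equation}
in which the $f_k(z)$ are meromorphic at infinity and $f_0\not\equiv0$. Put $f_n=1$, and write $\deg f=\nu$ if $f(z)\sim cz^\nu$ with $c\ne0$. The Newton polygon of \eqref{eq} is the least concave majorant of the points $(k,\deg f_k)$. We denote its slope on $[k-1,k]$ by $-d_k$, and call the rational numbers $d_1\le\dots\le d_n$ the \emph{ranks} of the equation. Up to factors of exponential size, the formal solutions behave like $\Gamma(z)^{d_1},\dots,\Gamma(z)^{d_n}$. Multiplying $w(z)$ by $\Gamma(z)$ raises every rank by one, so we may and do assume that
\[
d_1>0.
\]

The existence of solutions asymptotic to the formal ones goes back to Birkhoff and Trjitzinsky \cite{BT}; see also Immink \cite{Immink91}. These solutions are not determined by their expansions. One would like to select them by a summation method, and then to approximate them so accurately that the approximation identifies them.

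Both problems are hardest when the ranks are not all equal. The formal power series then have the so-called level $1^+$, and in general they are not Borel summable \cite{Immink08}. Costin \cite{Costin} showed, for a model equation, that even the Borel transform in the critical variable has a natural barrier. Braaksma and Faber \cite{BF} proved multisummability in the absence of level $1^+$. In its presence, Braaksma, Faber and Immink \cite{BFI} and Immink \cite{Immink11} obtained sums under additional conditions on the equation, the latter by \'Ecalle's accelero-summation. Shamoto \cite{Shamoto} has recently given a Riemann--Hilbert correspondence for the general case. On the side of the variable $z$, the Stokes phenomenon is governed by periodic functions, and so by infinitely many exponentials.

Hyperasymptotics, initiated by Berry and Howls \cite{BH}, addresses the second problem by repeated re-expansion of remainders. It was developed for differential equations of rank one in \cite{OO,OD98}, and for second-order equations of higher rank in \cite{MW}. For difference equations, Olde Daalhuis \cite{OD04} found that inverse factorial series have a much simpler structure than power series. He treated the case $n=2$, $d_1=d_2=1$. Nemes \cite{Nemes} constructed hyperasymptotic expansions of every level when all the ranks equal one, the coefficients are polynomials and the characteristic roots are simple. He raised the problems of non-polynomial coefficients, higher rank and multiple roots. We know of no hyperasymptotic theory for unequal ranks, where one solution is factorially smaller than another and exponential improvement cannot reveal it.

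We solve both problems for every equation \eqref{eq}. The formal solutions are written as
\begin{equation}\label{series}
\sum_{s=0}^\infty a_s\,\Phi(pz-s-\Lambda),\qquad \Phi(\xi)=\int_0^{\infty\e^{\im\varphi}}u^{\xi-1}\e^{q(u)}\id u,
\end{equation}
where $p$ is a positive integer, $q$ a polynomial, $\Lambda$ a matrix and $a_s$ a row vector. If $q$ is a monomial and $\Lambda$ is a number, this is an inverse factorial series. The main results are the following.

\begin{enumerate}
\item The series $\sum a_su^{-s}$ is always multisummable in the classical sense, in all but finitely many directions. The Mellin transforms of the sums form a fundamental system of \eqref{eq}, asymptotic to the series \eqref{series} in $|\arg z|<\frac\pi2$ (Theorem \ref{thmsum}). In this basis, level $1^+$ does not occur.
\item These solutions have hyperasymptotic expansions with remainder $\O(T^{\Re z})$ for bounded $\Im z$. The number $T$ can be chosen anywhere between a large constant and the order of $|w(z+1)/w(z)|$ (Theorem \ref{thmopt}).
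\item The expansions determine the solutions uniquely (Theorem \ref{thmuniq}). For simple characteristic roots this takes $\O((\Re z)^{1-d_1/d_n})$ levels, a bounded number if the ranks are equal. For an equation with ranks $1$ and $2$ we prove that this order cannot be lowered.
\end{enumerate}

For polynomial coefficients, the passage to a differential equation by the Mellin transform is classical; see Immink \cite{Immink99}. For transcendental coefficients we borrow from systems theory the idea of realising an analytic function as a matrix element of a resolvent \cite{BGK}. The resulting differential system is infinite-dimensional. The key point is that its irregular part is finite-dimensional, and that its regular part has an exact normal form despite a continuum of resonances. For rational coefficients all the Stokes data are finitely many numbers. In general, those attached to the regular part are functions on a circle.

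Section \ref{sec2} contains the differential system and the summation theorem, and Section \ref{sec3} the hyperasymptotic expansions. Connection coefficients are considered in Section \ref{sec4} and error bounds in Section \ref{sec5}. Section \ref{sec6} gives two examples, and Section \ref{sec7} some open questions. Two auxiliary lemmas are proved in the appendix.

\section{The associated differential system and its Mellin transforms}\label{sec2}

We first set up the notation and state the results. The proofs follow at the end of the section. Integration to infinity in the direction $\varphi$ is indicated by $\int^{[\varphi]}$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $x=\Re z$.

Write $f_k(z-k)=P_k(z)+g_k(z)$, with $P_k$ a polynomial and $g_k(z)=\O(1/z)$. Thus $P_n=1$ and $g_n=0$. Choose $R_0>0$, with $2R_0\notin\mathbb Z$, such that the $g_k$ are analytic on $|z|\ge R_0$. Let $X_0$ be the space $L^2$ of the circle $|\zeta|=R_0$, let $Z$ be multiplication by $\zeta$, let $\one$ be the constant function, and put $\langle f,g\rangle=\frac1{2\pi\im}\oint fg\id\zeta$. By Cauchy's formula,
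\begin{equation}\label{realise}
\langle g_k,(z-Z)^{-1}\one\rangle=\begin{cases}g_k(z),&|z|>R_0,\\0,&|z|<R_0.\end{cases}
\end{equation}
With $\vartheta=-t\,\d/\d t$, the \emph{associated system} for a scalar $y(t)$ and a vector $v(t)\in X_0$ is
\begin{equation}\label{system}
\sum_{k=0}^nt^k\big(P_k(\vartheta)y+\langle g_k,v\rangle\big)=0,\qquad \vartheta v=Zv+y\one .
\end{equation}
Let $D=\deg P_0=d_1+\dots+d_n$. As $d_1>0$, we have $\deg P_k<D$ for $k\ge1$. So \eqref{system} is equivalent to
\begin{equation}\label{first}
\vartheta Y=B(t)Y,\qquad Y=(y,\vartheta y,\dots,\vartheta^{D-1}y,v)\in X=\mathbb C^D\oplus X_0,
\end{equation}
where $B(t)$ is a polynomial whose coefficients are bounded operators. The solutions are analytic on the Riemann surface of the logarithm. By Gronwall's inequality, they grow at most like a power of $1/|t|$ as $t\to0$ with bounded argument.

\begin{proposition}\label{propformal}
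There exist a positive integer $p$, a decomposition $\mathbb C^D=X_1\oplus\dots\oplus X_J$, distinct polynomials $q_0=0,q_1,\dots,q_J$ without constant term, and operators $\Lambda_j$ on $X_j$ with $\Lambda_0=pZ$, such that \eqref{first} has the formal solution
\[
\widehat H(u)E(u),\qquad E(u)=\bigoplus_{j=0}^J\e^{q_j(u)}u^{-\Lambda_j},\qquad t=u^p.
\]
Here $\widehat H$ is a power series in $1/u$ whose coefficients are bounded operators on $X$, and it is invertible as a formal Laurent series. If $d$ occurs $n_d$ times among the ranks, the spaces $X_j$ with $\deg q_j=p/d$ have total dimension $dn_d$. The substitution $u\mapsto u\e^{2\pi\im/p}$ permutes the $q_j$ and preserves $\dim X_j$.
\end{proposition}

We put $\Lambda=\bigoplus\Lambda_j$, and for $j\ge1$ we denote the leading term of $q_j$ by $-\lambda_ju^{k_j}$. We say that the characteristic roots are \emph{simple} if these leading terms are distinct and $X_1,\dots,X_J$ are one-dimensional. The $y$-component of $\widehat H$, restricted to $X_j$, is written
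\[
\widehat h_j(u)=\sum_{s=0}^\infty a_{s,j}u^{-s},
\]
so that $a_{s,j}$ is a linear functional on $X_j$.

For $i\ne j$, the polynomial $\chi_{ij}=q_j-q_i$ is called a \emph{singulant}. Let $k_{ij}$ be its degree, and let $\ang_{ij}(\theta)\in(-\pi,\pi]$ be the argument of its leading term on the ray $\arg u=\theta$. The largest degree is $\kmax=p/d_1$. The smallest is denoted by $\kmin$, and it equals $p/d_n$ for simple roots. A direction $\alpha$ is \emph{singular} if some $\ang_{ij}(\alpha)$ vanishes. There are finitely many singular directions modulo $2\pi$.

For an interval $A\subseteq(-\frac\pi2,\frac\pi2)$, possibly a single point, let $\G(\theta,A)$ be the set of operators $I+K$ on $X$ whose blocks $K_{ij}\colon X_j\to X_i$ vanish unless $i\ne j$ and $\ang_{ij}(\theta)\in A$. An operator solution $HE$ of \eqref{first} is \emph{normalised} on a closed interval of directions if $H\sim\widehat H$ as $u\to\infty$ in a slightly larger sector. Such a solution is invertible, because $\widehat H$ is.

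\begin{proposition}\label{propstokes}
There is a unique family of solutions $Y_\theta=H_\theta E$, $\theta\in\mathbb R$, with the following properties.
\begin{enumerate}
\item If $\alpha<\alpha'$ are consecutive singular directions, then $Y_\theta$ is the same for all $\theta\in(\alpha,\alpha']$ and is normalised on $[\alpha,\alpha']$.
\item $H_{\theta+2\pi}(u\e^{2\pi\im})=H_\theta(u)$.
\item $Y_{\alpha+0}=Y_\alpha S_\alpha$ with $S_\alpha\in\G(\alpha,\{0\})$, for each singular direction $\alpha$.
\end{enumerate}
The series $\widehat H$ is multisummable in every non-singular direction $\theta$, and its sum is $H_\theta$.
\end{proposition}

Let $h_j(u;\theta)$ be the $y$-component of $H_\theta(u)$, restricted to $X_j$. It is the sum of $\widehat h_j$ in the direction $\theta$, or a lateral sum if $\theta$ is singular. In particular it depends only on $\widehat h_j$ and $\theta$.

A \emph{valley} is a pair $(j,\varphi)$ with $j\ge1$, $0\le\varphi<2\pi/p$ and $\lambda_j\e^{\im k_j\varphi}>0$. To each valley we attach
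\begin{equation}\label{wdef}
w_{j,\varphi}(z)=\int_0^{[\varphi]}u^{pz-1}\e^{q_j(u)}h_j(u;\varphi)u^{-\Lambda_j}\id u,\qquad
\Phi_{j,\varphi}(\xi)=\int_0^{[\varphi]}u^{\xi-1}\e^{q_j(u)}\id u.
\end{equation}
The first of these is a row vector with $\dim X_j$ components.

\begin{theorem}\label{thmsum}
The vectors $w_{j,\varphi}(z)$ have $n$ components in all. In a right half-plane these components are analytic solutions of \eqref{eq} with non-vanishing Casoratian. For all $N\ge0$ and $\delta>0$,
\begin{equation}\label{poincare}
w_{j,\varphi}(z)=\sum_{s=0}^{N-1}a_{s,j}\Phi_{j,\varphi}(pz-s-\Lambda_j)+\Phi_{j,\varphi}(pz)\,\O\big(z^{(\|\Lambda\|-N)/k_j}\big)
\end{equation}
as $z\to\infty$ in $|\arg z|\le\frac\pi2-\delta$.
\end{theorem}

\begin{remarks}
(i) If $q_j=-\lambda u^k$, then $\Phi_{j,\varphi}(\xi)=k^{-1}\lambda^{-\xi/k}\Gamma(\xi/k)$. If $q_j=-\lambda u^2-2\nu u$ with $\lambda,\nu>0$, then $\Phi_{j,0}(\xi)=(4\lambda)^{-\xi/2}\Gamma(\xi)U(\frac\xi2,\frac12,\nu^2/\lambda)$. The appearance of confluent hypergeometric functions at a double root was anticipated in \cite[\S7]{Nemes}.

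(ii) If the $f_k$ are rational, we may first multiply \eqref{eq} by a common denominator. Then the $g_k$ vanish and $v$ can be discarded. Proposition \ref{propformal} becomes the classical formal reduction of a scalar differential equation, with a space $X_0$ of dimension $\deg P_n$ and a matrix $\Lambda_0$. All the other proofs apply unchanged. For polynomial $f_k$ this gives $X_0=\{0\}$.

(iii) In finite dimensions Proposition \ref{propstokes} is classical; see Loday-Richaud \cite{LR}. We include a proof because $X_0$ is infinite-dimensional.
\end{remarks}

\begin{proof}[Proof of Proposition \ref{propformal}]
We begin with the block $j=0$. Put $G_k=P_k+g_k$ outside the circle and $G_k=P_k$ inside it. Define bounded measurable functions $y_1,y_2,\dots$ on the circle by
\begin{equation}\label{yrec}
y_s(\zeta)+\sum_{i=1}^{\min(n,s-1)}G_{n-i}(\zeta+s-i)\,y_{s-i}(\zeta)+g_{n-s}(\zeta)=0,
\end{equation}
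where $g_k=0$ for $k<0$. Let
\[
(V_sf)(\zeta')=\frac1{2\pi\im}\oint\frac{y_s(\zeta)f(\zeta)}{\zeta+s-\zeta'}\id\zeta .
\]
The circle and its translate by $s$ are disjoint or cross transversally, since $2R_0\notin\mathbb Z$. Near a crossing the kernel is $\O(1/(|\sigma|+|\sigma'|))$, where $\sigma,\sigma'$ are the arc lengths from the crossing. By Hilbert's inequality, $V_s$ is therefore bounded on $X_0$. We have
\[
V_s(Z+s)f-ZV_sf=\langle y_s,f\rangle\one,\qquad
\langle g_k,V_sf\rangle=\big\langle (G_k-P_k)(\zeta+s)\,y_s,f\big\rangle .
\]
The second identity follows from \eqref{realise} and Fubini's theorem when $f$ vanishes near the crossings, and then for all $f$ by density. Substitute
\[
y=\sum_{s\ge1}t^{-s}\langle y_s,t^{-Z}f\rangle,\qquad v=\widehat Vt^{-Z}f,\qquad \widehat V=I+\sum_{s\ge1}V_st^{-s},
\]
into \eqref{system}. The second equation holds by the first identity. By the second identity, the coefficient of $t^{n-s}$ in the first equation is the left-hand side of \eqref{yrec}, paired with $t^{-Z}f$. Hence \eqref{first} has a formal solution $(\widehat C,\widehat V)t^{-Z}$, where $\widehat C\colon X_0\to\mathbb C^D$ is a power series in $1/t$ without constant term.

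Now put $Y=(\eta+\widehat C\xi,\widehat V\xi)$, and write $L=\sum_kt^kP_k(\vartheta)=\sum_{i=0}^DA_i(t)\vartheta^i$. The system becomes
\begin{equation}\label{triangular}
\eta_{i+1}=\vartheta\eta_i+\epsilon_i\eta_1\quad(1\le i\le D),\qquad \sum_{i=0}^DA_i\eta_{i+1}=0,\qquad
\vartheta\xi=Z\xi+\eta_1\widehat V^{-1}\one .
\end{equation}
Here $\epsilon_i=\O(1/t)$ are the components of $\widehat C\widehat V^{-1}\one$, and $\eta_{D+1}$ is defined by the first relation. The equations for $\eta$ are equivalent to a scalar equation $\widehat L\eta_1=0$ of order $D$ over $\mathbb C((1/t))$. Every monomial $t^{k'}\vartheta^{i'}$ of $\widehat L-L$ satisfies $k'<k$ and $i'<i$ for some monomial $t^k\vartheta^i$ of $L$.

We use the formal classification of such equations \cite[Ch.~3]{PS}. After a substitution $t=u^p$, there is a fundamental matrix $\widehat F(u)\bigoplus_{j\ge1}\e^{q_j}u^{-\Lambda_j}$ for $\eta$, with $\widehat F$ an invertible Laurent series. The $q_j$ and their multiplicities are determined by the equation, and so are permuted by $u\mapsto u\e^{2\pi\im/p}$. The total multiplicity of those of degree $\kappa>0$ in $t$ is the difference between the largest and the smallest $i$ among the monomials $t^k\vartheta^i$ that maximise $k+\kappa i$. These monomials are the same for $\widehat L$ as for $L$. For $\kappa=1/d$ they lie on the edge of slope $-d$ of the Newton polygon, whose height is $dn_d$. The heights add up to $D$, so every $q_j$ with $j\ge1$ is accounted for and is non-zero.

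Finally, put $\xi=\widehat\Xi_j\e^{q_j}u^{-\Lambda_j}$ in the last equation of \eqref{triangular}. This requires
\[
(\vartheta q_j)\widehat\Xi_j+\vartheta\widehat\Xi_j+p^{-1}\widehat\Xi_j\Lambda_j-Z\widehat\Xi_j
\]
to equal a known Laurent series. As $\vartheta q_j$ is a scalar polynomial of positive degree, the coefficients of $\widehat\Xi_j$ are found recursively. Then
\[
\widehat H=\begin{pmatrix}I&\widehat C\\0&\widehat V\end{pmatrix}\begin{pmatrix}\widehat F&0\\\widehat\Xi&I\end{pmatrix}
\]
is invertible. Any positive powers of $u$ are removed by subtracting integers from $\Lambda_1,\dots,\Lambda_J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propstokes}]
We need three elementary facts.

(a) Since $\chi_{il}=\chi_{ij}+\chi_{jl}$, the relation $\ang_{ij}(\theta)\in A$ is a strict partial order on the indices. Hence $\G(\theta,A)$ is a group.

(b) If $A$ is the disjoint union of intervals $A'$ and $A''$, then $\G(\theta,A)=\G(\theta,A')\G(\theta,A'')$. Indeed, $K'+K''=K-K'K''$ can be solved block by block, by induction on the length of the longest chain from $i$ to $j$.

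(c) Let $S$ be a constant operator. The blocks of $E(S-I)E^{-1}$ are $\e^{q_i-q_j}u^{-\Lambda_i}(S-I)_{ij}u^{\Lambda_j}$. If they are $\O(u^{-M})$ with $M>2\|\Lambda\|$ in an open sector about $\theta$, then $S\in\G(\theta,(-\frac\pi2,\frac\pi2))$. Conversely, for $S$ in this group they are exponentially small near $\theta$.

Let $\pi/\delta$ be a large integer and $\theta_\nu=2\nu\delta$. By Lemma \ref{lemlocal} and compactness, there are solutions $Y^\nu$ normalised on $[\theta_\nu,\theta_{\nu+1}]$. We choose them over one period and extend them by the rule (2), and we do the same with all subsequent choices. By (c), the jumps $C_\nu=(Y^{\nu-1})^{-1}Y^\nu$ lie in $\G(\theta_\nu,[-\beta,\beta])$ for some $\beta<\frac\pi2$. By (b),
\[
C_\nu=C_\nu'C_\nu'',\qquad C'_\nu\in\G(\theta_\nu,(0,\beta]),\qquad C''_\nu\in\G(\theta_\nu,[-\beta,0]).
\]
Each $\ang_{ij}(\theta)$ increases with $\theta$ at a rate between $1$ and $\kmax$. By (c), the solution $Y^{\nu-1}C_\nu'=Y^\nu(C_\nu'')^{-1}$ is thus normalised on $[\theta_\nu-\delta,\theta_\nu+\delta]$: use the first expression on the left half and the second on the right half. The jumps of this new family are
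\[
C_\nu''C_{\nu+1}'\in\G(\theta_\nu+\delta,[-\beta',\beta']),\qquad\beta'=\max(\beta-\delta,\kmax\delta).
\]
After finitely many repetitions, $\beta=\kmax\delta$. If $\delta$ was small enough, each non-trivial jump now occurs within $\kmax\delta$ of a unique singular direction $\alpha$ and belongs to $\G(\alpha,\{0\})$. The solutions between two consecutive clusters of jumps coincide, and we take them as $Y_\theta$. By (c) they remain normalised across the two adjacent clusters. This gives (1)--(3).

We use the definition of multisummability of Malgrange and Ramis \cite{MR}, with levels $1,\dots,\kmax$. It asks for piecewise analytic functions $H^{[0]},\dots,H^{[\kmax]}$, the first on a full neighbourhood of infinity and $H^{[\kappa]}$ on $|\arg u-\theta|\le\pi/(2\kappa)$. Their pieces must be asymptotic to $\widehat H$ on slightly larger sectors. The jumps of $H^{[\kappa]}$ and the differences $H^{[\kappa+1]}-H^{[\kappa]}$ must be $\O(\exp(-c|u|^{\kappa+1}))$, and $H^{[\kmax]}$ must have no jumps. The last function is the sum. It is unique by \cite{MR}, applied after composition with continuous linear functionals.

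For $S\in\G(\alpha,\{0\})$, let $S^{[\kappa]}$ be obtained by deleting the blocks with $k_{ij}>\kappa$. Suppose that $\alpha_1,\dots,\alpha_r$ are the singular directions crossed in going from $\theta$ to $\theta'$. Then $Y_{\theta'}=Y_\theta T_1\cdots T_r$ with $T_l=S_{\alpha_l}^{\pm1}$. On $\arg u=\theta'$ define
\begin{equation}\label{quasi}
H^{[\kappa]}=H_{\theta'}E\big(T_1^{[\kappa]}\cdots T_r^{[\kappa]}\big)^{-1}E^{-1}.
\end{equation}
Since $|\theta'-\alpha_l|<\pi/(2\kappa)$, each $ET_l^{[\kappa]}E^{-1}-I$ is exponentially small, and $H^{[\kappa]}\sim\widehat H$. The jump of $H^{[\kappa]}$ at $\alpha_r$ is $E(T_r-T_r^{[\kappa]})E^{-1}$ multiplied by bounded factors. The difference $H^{[\kappa+1]}-H^{[\kappa]}$ is a sum of terms $E(T_l^{[\kappa+1]}-T_l^{[\kappa]})E^{-1}$ multiplied by bounded factors. Both have the required decay, and $H^{[\kmax]}=H_\theta$. This proves summability. The argument used only (1)--(3), so it also proves uniqueness.
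\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsum}]
Counted with the weights $\dim X_j$, the pairs $(j,\varphi)$ with $\lambda_j\e^{\im k_j\varphi}>0$ and $0\le\varphi<2\pi$ number $\sum_{j\ge1}k_j\dim X_j=\sum_d(p/d)dn_d=pn$. By the symmetry in Proposition \ref{propformal}, $n$ of them have $\varphi<2\pi/p$.

For $\xi\in X_j$, the solution $Y_\varphi\xi$ decays exponentially along $\arg u=\varphi$ and has at most power growth at the origin. For large $x$, the transform $\int_0^{[\varphi]}u^{pz-1}(\cdot)\id u$ therefore turns $\vartheta$ into multiplication by $z$, and $t$ into the shift $z\mapsto z+1$. It sends $y$ to $w(z)=w_{j,\varphi}(z)\xi$. By the second equation of \eqref{system}, it sends $v$ to $w(z)(z-Z)^{-1}\one$. By \eqref{realise}, the first equation becomes \eqref{eq}.

To prove \eqref{poincare}, take \eqref{quasi} with $\theta=\varphi$ and $\kappa=k_j$. Whether or not $\varphi$ is singular, this function is asymptotic to $\widehat H$ in closed subsectors of $|\arg u-\varphi|<\pi/(2k_j)$, and its jumps there are $\O(\exp(-c|u|^{k_j+1}))$. Rotate the path in \eqref{wdef} to the ray through the saddle point $u(z)$ of Lemma \ref{lemsaddle}, passing from one piece of $H^{[k_j]}$ to the next at each singular direction. Each jump leaves an integral of size $\O(\e^{C|z|}\Gamma(px/(k_j+1)))$. This is negligible to all orders, because $\log|\Phi_{j,\varphi}(pz)|=(p/k_j)x\log|z|+\O(|z|)$ and $x\ge|z|\sin\delta$. Lemma \ref{lemsaddle}, applied on the new ray, gives \eqref{poincare}.

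It remains to prove independence. If the Casoratian vanishes at a point $z_0$ with large real part, then
\[
\sum_{(j,\varphi)}w_{j,\varphi}(z)\xi_{j,\varphi}=0,\qquad z=z_0+m,\quad m=0,1,2,\dots,
\]
with some $\xi_{j,\varphi}\ne0$. For $\xi\ne0$, the expression $\widehat h_j(u)u^{-\Lambda_j}\xi$ is a non-zero series in monomials $u^{-\mu}\log^iu$. For otherwise the formal solution $\widehat HE\xi$ would have $y=0$ and $\vartheta v=Zv$. As $\vartheta q_j$ has positive degree, this forces $v=0$, contradicting the invertibility of $\widehat H$. Keeping the largest monomials in each valley and using Lemma \ref{lemsaddle}, we obtain a finite relation
\[
\sum_\nu C_\nu\e^{\psi_\nu(z)}z^{\beta_\nu}(\log z)^{i_\nu}(1+o(1))=0,\qquad C_\nu\ne0,
\]
in which terms from the same valley have distinct $\beta_\nu$. Let $q_{(\nu)}$ and $u_\nu(z)$ be the polynomial and the saddle point of the $\nu$th term.

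Up to $o(1)$, the logarithm of the modulus of each term is a linear combination of $m\log m$, positive powers of $m$, $\log m$, $\log\log m$ and $1$. We can therefore divide by a term of maximal growth, say the first, and discard the terms of smaller growth. This gives
\begin{equation}\label{relation}
C_1+\sum_{\nu\ne1}C_\nu U_\nu(z)=o(1),\qquad U_\nu=\e^{\psi_\nu-\psi_1}z^{\beta_\nu-\beta_1},
\end{equation}
where each $|U_\nu|$ has a positive limit. The remaining $q_{(\nu)}$ have a common degree $k$. Hence
\[
\frac{U_\nu'}{U_\nu}=p\log\frac{u_\nu}{u_1}+\frac{\beta_\nu-\beta_1}z\qquad\text{and}\qquad r_\nu(z)=\frac{U_\nu(z+1)}{U_\nu(z)}
\]
are convergent power series in $z^{-1/k}$.

Suppose that $r_\nu(z)=1+o(1/z)$ for some $\nu\ne1$. Then $U_\nu'/U_\nu=2\pi\im l+o(1/z)$ with $l\in\mathbb Z$. The directions of the two valleys lie in $[0,2\pi/p)$, so they are equal and $l=0$. Moreover $u_\nu=u_1(1+\O(1/z))$. The saddle point equations then show that $u(q_{(\nu)}'(u)-q_{(1)}'(u))$ is bounded along $u=u_1(z)$, whence $q_{(\nu)}=q_{(1)}$. So the valleys coincide and $\beta_\nu=\beta_1$, which is excluded.

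Consequently $1/(z(r_\nu(z)-1))$ is a convergent power series in $z^{-1/k}$, and it has bounded variation along $z=z_0+m$ for large $m$. Summation by parts in
\[
\frac{U_\nu(z)}z=\frac{U_\nu(z+1)-U_\nu(z)}{z(r_\nu(z)-1)}
\]
shows that the partial sums of $U_\nu(z)/z$ are bounded. Dividing \eqref{relation} by $z$ and summing over $m\le M$, we get $C_1\log M=o(\log M)$, a contradiction.
\end{proof}

\section{Hyperasymptotic expansions}\label{sec3}

We record the Stokes data in a finite directed graph with vertices $0,1,\dots,J$. There is an edge $\omega\colon j\to i$ of direction $\alpha_\omega=\alpha\in[0,2\pi)$ whenever $i\ne j$ and $(S_\alpha)_{ij}\ne0$. Let $\chi_\omega=\chi_{ij}$, let $k_\omega$ be its degree and $c_\omega$ the modulus of its leading coefficient, and put
\[
K_\omega=\frac{(S_\alpha)_{ij}}{2\pi\im},\qquad \Delta_\omega(u)=\e^{-\chi_\omega(u)}u^{-\Lambda_i}K_\omega u^{\Lambda_j}.
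\]
The $K_\omega$ are the \emph{connection coefficients}. Fix an integer $b\ge2$ such that all $h_j(u;\theta)$ and $u^{\pm\Lambda}$ are $\O(|u|^{-(b-2)/3})$ as $u\to0$ with bounded argument.

\subsection{The exact remainder}
As in \cite{OO}, the re-expansions rest on a Cauchy--Heine formula.

\begin{lemma}\label{lemCH}
For $N\ge b$ and $\arg u=\theta\in[0,2\pi)$,
\begin{equation}\label{CH}
h_j(u;\theta)=\sum_{s=0}^{N-1}a_{s,j}u^{-s}+u^{1-N}\sum_{\omega\colon j\to i}\int_0^{[\alpha_\omega]}\frac{\tau^{N-1}h_i(\tau;\alpha_\omega)\Delta_\omega(\tau)}{\tau-u}\id\tau .
\end{equation}
If $\theta$ is singular, the ray of direction $\theta$ is to be turned slightly anticlockwise. The formula then also holds for $u$ between the original ray and the turned one.
\end{lemma}

\begin{proof}
Consider $u^{N-1}(h_j(u;\arg u)-\sum_{s<N}a_{s,j}u^{-s})$. By Proposition \ref{propstokes}, it is single-valued, analytic off the singular rays and $\O(1/u)$ at infinity. It is bounded at the origin. Its jump across the ray $\alpha$ is the sum of $2\pi\im\,u^{N-1}h_i(u;\alpha)\Delta_\omega(u)$ over the edges $\omega\colon j\to i$ of direction $\alpha$. Adding Cauchy's formulae for the sectors gives \eqref{CH}. The pieces keep their expansions in slightly larger sectors, so the rays may be turned.
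\end{proof}

\subsection{General level}
Fix a valley $(j,\varphi)$, an integer $N\ge b$, and an integer $M_\omega\ge b$ for each edge. For a path $\gamma=(\omega_1,\dots,\omega_\ell)$ starting at $j$, let $i(\gamma)$ be its last vertex and put
\[
N_\gamma=N-M_{\omega_1}-\dots-M_{\omega_\ell}.
\]
Let $\T$ be the finite set of paths with $N_\gamma\ge b$, including the empty path. Let $\partial\T$ consist of the paths outside $\T$ obtained by adding one edge to a path in $\T$. The greatest length of a path in $\T$ is the \emph{level}. Define
\begin{equation}\label{Idef}
I_\gamma[g]=\int\!\cdots\!\int g(\tau_\ell)\tau_\ell^{N_\gamma-1}\,
\frac{\tau_\ell^{M_{\omega_\ell}}\Delta_{\omega_\ell}(\tau_\ell)}{\tau_\ell-\tau_{\ell-1}}\cdots
\frac{\tau_1^{M_{\omega_1}}\Delta_{\omega_1}(\tau_1)}{\tau_1-\tau_0}\,
\e^{q_j(\tau_0)}\tau_0^{pz-N-\Lambda_j}\id\tau_\ell\cdots\d\tau_0 .
\end{equation}
To specify the contours, put $\alpha_0=\varphi$ and $\alpha_r=\alpha_{\omega_r}$. The variable $\tau_r$ runs from $0$ to infinity in the direction $\alpha_r+n_r\delta$. Here $n_0=0$, and $n_r$ equals $n_{r-1}+1$ if $\alpha_r=\alpha_{r-1}$ and $0$ otherwise. Consecutive edges of the same direction form a chain in a partial order, so $n_r\le J$. Thus one small $\delta>0$ serves for all paths. By Cauchy's theorem its value is immaterial.

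The operators
\[
\mathsf H_\gamma(z,s)=I_\gamma[\tau^{-s}]\colon X_j\to X_{i(\gamma)}
\]
are the terms of our expansions. For the empty path we get $\Phi_{j,\varphi}(pz-s-\Lambda_j)$. If the spaces along $\gamma$ are one-dimensional, $\mathsf H_\gamma$ is $K_{\omega_1}\cdots K_{\omega_\ell}$ times a \emph{hyperterminant}
\begin{equation}\label{universal}
\int\!\cdots\!\int\prod_{r=0}^\ell\tau_r^{\mu_r}\e^{-\chi_r(\tau_r)}\prod_{r=1}^\ell\frac1{\tau_r-\tau_{r-1}}\id\tau_\ell\cdots\d\tau_0,
\end{equation}
with $\chi_0=-q_j$, $\chi_r=\chi_{\omega_r}$ and suitable exponents $\mu_r$. In general, the formula $\tau^{\pm\Lambda_i}=\frac1{2\pi\im}\oint\tau^{\pm\mu}(\mu-\Lambda_i)^{-1}\id\mu$ expresses $\mathsf H_\gamma$ as a superposition of these universal functions, if $b$ is large enough. For linear $\chi_r$ they are, up to normalisation, the hyperterminants of \cite{Nemes}.

\begin{theorem}\label{thmgen}
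If $px\ge N+b$, then
\begin{equation}\label{hyper}
w_{j,\varphi}(z)=\sum_{\gamma\in\T}\sum_{s=0}^{N_\gamma-1}a_{s,i(\gamma)}\mathsf H_\gamma(z,s)+R(z),\qquad R(z)=\sum_{\gamma\in\partial\T}I_\gamma[h_{i(\gamma)}],
\end{equation}
where $h_{i(\gamma)}$ stands for $h_{i(\gamma)}(\tau;\alpha_\ell)$. For every $\varepsilon>0$ there is a constant $C$, independent of $z$, $N$, the $M_\omega$ and $\gamma$, such that for $\gamma=(\omega_1,\dots,\omega_\ell)\in\partial\T$,
\begin{equation}\label{pathbound}
\|I_\gamma[h_{i(\gamma)}]\|\le\e^{-p\varphi\Im z}\,C^{\ell+1}\prod_{r=0}^\ell\Big(\frac{m_r}{\e^{1-\varepsilon}\kappa_rc_r}\Big)^{m_r/\kappa_r}.
\end{equation}
Here $(\kappa_0,c_0)=(k_j,|\lambda_j|)$ and $(\kappa_r,c_r)=(k_{\omega_r},c_{\omega_r})$ for $r\ge1$. The numbers
\[
m_0=px-N,\qquad m_r=M_{\omega_r}\quad(0<r<\ell),\qquad m_\ell=M_{\omega_\ell}+N_\gamma
\]
are at least $b$, and their sum is $px$.
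\end{theorem}

\begin{proof}
For the empty path, $I_\gamma[h_j]=w_{j,\varphi}(z)$. For any $\gamma\in\T$, insert \eqref{CH}, with $N_\gamma$ terms, into $I_\gamma[h_{i(\gamma)}]$. The result is
\[
I_\gamma[h_{i(\gamma)}]=\sum_{s<N_\gamma}a_{s,i(\gamma)}\mathsf H_\gamma(z,s)+\sum_{\omega\colon i(\gamma)\to i}I_{(\gamma,\omega)}[h_i].
\]
Iteration gives \eqref{hyper}. The following estimates also show that all these integrals converge absolutely.

Consecutive contours make an angle of at least $\delta$, so $|\tau_r-\tau_{r-1}|\ge|\tau_r|\sin\delta$. With this bound the variables separate. Take $\delta$ small in terms of $\varepsilon$. At infinity, the lower-order terms of the polynomials and the factors $\tau^{\pm\Lambda}$ can then be absorbed in the exponentials, and $h_{i(\gamma)}$ is bounded. At the origin we use the definition of $b$. Apart from the factor $\e^{-p\varphi\Im z}$ from $\tau_0^{pz}$, the $r$th variable contributes at most
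\[
C\int_0^1\sigma^{m_r-b}\id\sigma+C\int_1^\infty\sigma^{m_r}\exp\big(-\e^{-\varepsilon/2}c_r\sigma^{\kappa_r}\big)\id\sigma
\le C\max_{\sigma>0}\sigma^{m_r}\exp\big(-\e^{-\varepsilon}c_r\sigma^{\kappa_r}\big).
\]
The maximum is the $r$th factor in \eqref{pathbound}.
\end{proof}

\subsection{Optimal truncation and uniqueness}
Singulants of different degrees are balanced by giving all the integrations a common saddle radius $\rho$.

\begin{theorem}\label{thmopt}
For every $\varepsilon>0$ there are constants $\rho_0$ and $C$ with the following property. Let $\rho\ge\rho_0$, put
\begin{equation}\label{trunc}
N=\big\lfloor px-k_j|\lambda_j|\rho^{k_j}\big\rfloor,\qquad M_\omega=\big\lceil k_\omega c_\omega\rho^{k_\omega}\big\rceil,
\end{equation}
and suppose that $N\ge b$. Then the level of \eqref{hyper} is at most $Cx\rho^{-\kmin}$, and
\begin{equation}\label{main}
\|R(z)\|\le C\e^{-p\varphi\Im z}\rho^{px}\e^{-(d_1-\varepsilon)x}.
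\end{equation}
\end{theorem}

\begin{proof}
For large $\rho_0$ the hypotheses of Theorem \ref{thmgen} hold. The level is at most $N/\min_\omega M_\omega$, which gives the first assertion. On $\partial\T$ we have $N_\gamma<b$, so $m_r\le\kappa_rc_r\rho^{\kappa_r}+b+1$ for all $r$. Hence
\[
\Big(\frac{m_r}{\kappa_rc_r}\Big)^{m_r/\kappa_r}\le\rho^{m_r}\Big(1+\frac{b+1}{\kappa_rc_r\rho^{\kappa_r}}\Big)^{m_r/\kappa_r}\le C\rho^{m_r}.
\]
Also $\sum m_r=px$ and $\sum m_r/\kappa_r\ge px/\kmax=d_1x$. So \eqref{pathbound}, with a small $\varepsilon'$ in place of $\varepsilon$, is at most
\[
\e^{-p\varphi\Im z}C^{\ell+1}\rho^{px}\e^{-(1-\varepsilon')d_1x}.
\]
The graph is finite and $\ell\le1+Cx/\rho$. The sum of $C^{\ell+1}$ over $\partial\T$ is therefore at most $C\e^{Cx/\rho}$. Choose $\varepsilon'\le\varepsilon/(2d_1)$, and then $\rho_0$ with $C/\rho_0\le\varepsilon/2$.
\end{proof}

\begin{remark}
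Suppose that all the ranks equal $d$ and that the roots are simple. All singulants then have degree $k=p/d$. Let $\alpha_j^{(\ell)}$ be the least value of $\sum c_{\omega_r}$ over the paths from $j$ with $\ell+1$ edges, assuming that such paths exist. For $\rho^k=dx/(|\lambda_j|+\alpha_j^{(\ell)})$ none of these paths lies in $\T$. So the level is at most $\ell$, and
\[
R(z)=\e^{-p\varphi\Im z}\,\Gamma(dx)\big(|\lambda_j|+\alpha_j^{(\ell)}\big)^{-dx}\,\O(\e^{\varepsilon x})
\]
for every $\varepsilon>0$. For $d=1$ and polynomial coefficients this is the exponential rate obtained in \cite{Nemes}.
\end{remark}

With unequal ranks, we take $\rho$ much smaller than the modulus of the saddle point of \eqref{wdef}.

\begin{theorem}\label{thmuniq}
Let $\eta>0$ be sufficiently small, and take $\rho^p=\eta x^{d_1}$ in \eqref{trunc}. Then the level of \eqref{hyper} is $\O(x^{1-\kmin/\kmax})$, which is $\O(x^{1-d_1/d_n})$ for simple roots. For $\xi\in X_j$, the function $w_{j,\varphi}(z)\xi$ is the only solution of \eqref{eq} that equals
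\[
\sum_{\gamma\in\T}\sum_{s=0}^{N_\gamma-1}a_{s,i(\gamma)}\mathsf H_\gamma(z,s)\xi+\O(\rho^{px})
\]
as $x\to+\infty$ along each horizontal line.
\end{theorem}

\begin{proof}
For small $\eta$ and large $x$ we have $N\ge b$. Theorem \ref{thmopt} then gives the level and the estimate for $w_{j,\varphi}\xi$.

By concavity of the Newton polygon, $|f_k(z)/f_0(z)|\le Cx^{-kd_1}$ for large $x$. For any solution $w$, put
\[
\mathsf M(z)=\max_{0\le i<n}|w(z+i)|\,\Gamma(x+i)^{-d_1}.
\]
Solving \eqref{eq} for $w(z)$ gives $\mathsf M(z)\le C_0\mathsf M(z+1)$, where $C_0$ depends only on the equation. So for large $x$,
\begin{equation}\label{lower}
\mathsf M(z+m)\ge C_0^{-m}\mathsf M(z),\qquad m=0,1,2,\dots.
\end{equation}
The difference of two solutions with the stated behaviour is $\O((\eta x^{d_1})^x)$. By Stirling's formula it satisfies $\mathsf M(z)=\O((2\eta\e^{d_1})^x)$. If $2\eta\e^{d_1}C_0<1$, then \eqref{lower} forces $\mathsf M(z)=0$.
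\end{proof}

\section{Computation of the connection coefficients}\label{sec4}

The proof of Proposition \ref{propstokes} obtains the $K_\omega$ from convergent iterations and finitely many triangular factorisations. For rational $f_k$ they are Stokes multipliers of a scalar differential equation with polynomial coefficients, to which the algorithms of \cite{vdH} apply.

They are also related to the late coefficients. Subtracting the formulae \eqref{CH} for $N$ and $N+1$ gives
\begin{equation}\label{late}
a_{N,j}=-\sum_{\omega\colon j\to i}\int_0^{[\alpha_\omega]}\tau^{N-1}h_i(\tau;\alpha_\omega)\Delta_\omega(\tau)\id\tau,\qquad N\ge b.
\end{equation}
For non-empty $\gamma$, let $I'_\gamma$ be obtained from \eqref{Idef} by omitting the integration over $\tau_0$, the denominator $\tau_1-\tau_0$ and the other factors containing $\tau_0$. Fix a large $\rho$ and take the $M_\omega$ from \eqref{trunc}. The proofs of Theorems \ref{thmgen} and \ref{thmopt}, with the variable $\tau_0$ omitted, give
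\begin{equation}\label{latehyper}
a_{N,j}=-\sum_{\emptyset\ne\gamma\in\T}\sum_{s=0}^{N_\gamma-1}a_{s,i(\gamma)}I'_\gamma[\tau^{-s}]+\O(\rho^N),\qquad N\to+\infty.
\end{equation}
This extends the relations used numerically in \cite{OD98,Nemes}. The remainder is only of exponential size, so it lies below the scale $\Gamma(N/k_\omega)c_\omega^{-N/k_\omega}$ of every edge.

A second connection problem is to express a given solution in our fundamental system. Let $w_1,\dots,w_n$ be that system and $\mathsf W(z)=(w_l(z+i))_{0\le i<n,\,1\le l\le n}$ its Casorati matrix. Let $\widetilde{\mathsf W}(z)$ be the matrix of the approximations \eqref{hyper}, with the truncation \eqref{trunc} and a fixed large $\rho$.

\begin{proposition}
Suppose that $w=\sum_lC_lw_l$ at the points $z=z_0+m$, $m=0,1,2,\dots$. Then, as $m\to+\infty$,
\[
\widetilde{\mathsf W}(z)^{-1}\big(w(z),\dots,w(z+n-1)\big)^{\mathsf T}=(C_1,\dots,C_n)^{\mathsf T}+\O\big(C^x\Gamma(x)^{-d_1}\big).
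\]
\end{proposition}

\begin{proof}
Applying \eqref{lower} to linear combinations of the $w_l$ gives $\mathsf W(z)^{-1}=\O(C_0^x\Gamma(x)^{-d_1})$. By \eqref{main}, $\widetilde{\mathsf W}-\mathsf W=\O(\rho^{px})$. Hence $\mathsf W^{-1}\widetilde{\mathsf W}=I+\O(C^x\Gamma(x)^{-d_1})$.
\end{proof}

Thus all $n$ constants, including those of the factorially recessive solutions, are recovered with a factorially small error.

\section{Error bounds for the generalised inverse factorial series}\label{sec5}

Let $R_N(z)$ be the remainder in \eqref{poincare}. Put $s_\omega=1$ if $\cos(\alpha_\omega-\varphi)\le0$, and $s_\omega=|\csc(\alpha_\omega-\varphi)|$ otherwise.

\begin{theorem}
Suppose that no edge from $j$ has direction $\varphi$. If $N\ge b$ and $px\ge N+b$, then
\[
\|R_N(z)\|\le\sum_{\omega\colon j\to i}s_\omega\int_0^{[\alpha_\omega]}\big\|\tau^{N-1}h_i(\tau;\alpha_\omega)\Delta_\omega(\tau)\big\|\,|\d\tau|
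\int_0^{[\varphi]}\big\|\e^{q_j(u)}u^{pz-N-1-\Lambda_j}\big\|\,|\d u|.
\]
\end{theorem}

\begin{proof}
Insert \eqref{CH} into \eqref{wdef} and use $|\tau-u|\ge|u|/s_\omega$.
\end{proof}

By \eqref{late}, this bound is obtained from the first omitted term $a_{N,j}\Phi_{j,\varphi}(pz-N-\Lambda_j)$ by taking norms under the integral signs and inserting the factors $s_\omega$.

\section{Applications}\label{sec6}

Both examples have polynomial coefficients and ranks $d_1=1$, $d_2=2$. In both we can take
\[
p=2,\qquad X_0=\{0\},\qquad q_1=-u^2,\qquad q_2=-2u,\qquad q_3=2u.
\]
The singular directions are the multiples of $\frac\pi2$, and the valleys are $(1,0)$ and $(2,0)$.

\subsection{An equation of level $1^+$}
The equation
\[
w(z+2)-(z+1)^2w(z+1)+z^2(z+1)w(z)=0
\]
is satisfied by $\Gamma(z)$ and by every solution of $w(z+1)=zw(z)+\Gamma(z)\Gamma(z+1)$. Its dominant formal solution is $\Gamma(z)^2\sum_{s\ge1}B_sz^{-s}$, where the $B_s$ are the Bell numbers. The Borel transform of this power series is $\exp(\e^\sigma+\sigma-1)$, so its Laplace integral along the positive axis diverges for every $z$.

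The associated operator is $(t-\vartheta(\vartheta+1))(t-\vartheta)$. The formal solution belonging to $q_2$ satisfies $\d y/\d t+y=2\pi^{-1/2}u^{-1}K_1(2u)$, with the modified Bessel function replaced by its asymptotic series. Thus $\Lambda_2=\frac32$, and $a_s=a_{s,2}$ is given by
\[
a_s=a_{s-1}+\frac{2s-1}4a_{s-2}+\frac{(-\frac12)_s(\frac32)_s}{(-4)^ss!},\qquad a_{-1}=a_{-2}=0.
\]
By Proposition \ref{propstokes}, $\sum a_su^{-s}$ is multisummable. By Theorem \ref{thmsum}, its lateral sum defines a solution with
\[
w_{2,0}(z)\sim\sum_{s=0}^\infty a_s\,2^{s+\frac32-2z}\,\Gamma\big(2z-\tfrac32-s\big),\qquad|\arg z|\le\tfrac\pi2-\delta.
\]
Every function $w_{2,0}(z)+C\Gamma(z)$ has the same expansion. By Theorem \ref{thmuniq}, a re-expansion of level $\O(\sqrt x)$ distinguishes them.

\subsection{Sharpness of the number of levels}
The equation
\[
w(z+2)-(z^2+3z+1)w(z+1)+z^3w(z)=0
\]
has the associated operator $(t-\vartheta)(t-\vartheta^2)$. The formal solutions belonging to $q_2$ and $q_3$ are the Borel summable asymptotic series of $K_0(\pm2u)$. By uniqueness of the sums, we may take $\Lambda_2=\Lambda_3=\frac12$ and
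\[
h_2(u;0)=h_3(u\e^{\pi\im};\pi)=h(u)=(4u/\pi)^{1/2}\e^{2u}K_0(2u).
\]
Then $w_{2,0}(z)=\Gamma(z)^2/(2\sqrt\pi)$. The vertices $2$ and $3$ have edges only to each other, and \eqref{CH} is Boyd's formula \cite{Boyd}
\[
h(u)=\sum_{s=0}^{N-1}a_{s,2}u^{-s}+\frac{(-1)^N}{\pi}u^{1-N}\int_0^\infty\frac{\tau^{N-1}\e^{-4\tau}h(\tau)}{\tau+u}\id\tau .
\]
Let $z=x$ be real, and allow the truncation to be chosen separately at each step. The remainder at level $\ell$ satisfies
\[
|R(x)|=\frac1{\pi^{\ell+1}}\int_{(0,\infty)^{\ell+2}}\tau_0^{m_0-\frac12}\e^{-2\tau_0}\,\frac{h(\tau_{\ell+1})}{\tau_{\ell+1}}\prod_{r=1}^{\ell+1}\frac{\tau_r^{m_r}\e^{-4\tau_r}}{\tau_r+\tau_{r-1}}\id\tau_0\cdots\d\tau_{\ell+1},
\]
where $m_r\ge b\ge2$ and $\sum m_r=2x$. In particular, $\sigma=x/(\ell+2)\ge1$. The integrand is positive, and $h$ has a positive lower bound on $[1,\infty)$. Restricting every variable to $[\sigma,2\sigma]$ gives
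\[
|R(x)|\ge c\,(4\pi)^{-\ell-1}\e^{-8x}\sigma^{2x-\frac12}\ge C^{-x}\Big(\frac x{\ell+2}\Big)^{2x}.
\]
This holds for every level and every truncation. Theorem \ref{thmopt} gives the remainder $\O(\rho^{2x})$ at level $\O(x/\rho)$, so it is sharp here up to a constant factor in the level. In particular, a remainder as small as the recessive solution, which is $\O(C^x\Gamma(x))$, requires $\ell+2\ge c\sqrt x$. No fixed level reaches it, and the exponent $1-d_1/d_2=\frac12$ in Theorem \ref{thmuniq} cannot be lowered.

\section{Discussion}\label{sec7}

The Mellin transform converts a rank $d$ of the difference equation into an exponential factor of degree $1/d$ in $t$. Unequal ranks, which produce level $1^+$ in the variable $z$, become ordinary levels of a differential system. Multiple roots add lower-order terms to the $q_j$ and Jordan blocks to the $\Lambda_j$. Non-polynomial coefficients add the single vertex $0$ to the graph, and its formal series is given explicitly by \eqref{yrec}. The three extensions proposed in \cite[\S7]{Nemes} are thus special cases of one construction.

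Some questions are left open. Our sums are defined after fixing the power of $\Gamma(z)$ that makes the ranks positive. We have not proved that they are independent of this choice, nor compared them with the sums of \cite{BFI,Immink11}. Numerical use of \eqref{hyper} will need an efficient method for the hyperterminants \eqref{universal} with polynomials of unequal degrees, and a study of the conditioning of \eqref{latehyper}. Finally, our reduction depends on linearity, and we do not know whether it has a counterpart for nonlinear equations of level $1^+$.

\appendix
\section{Sectorial solutions and the saddle point estimate}

\begin{lemma}\label{lemlocal}
For every $\theta$ there is a solution of \eqref{first} that is normalised on an interval about $\theta$.
\end{lemma}

\begin{proof}
We use the classical method of progressive paths, in the variable $\sigma=u^{\kmax}$. Let $\arg\sigma_0=\kmax\theta$ and
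\[
\Omega=\{\sigma_0+s\e^{\im\beta}:s\ge0,\ |\beta-\kmax\theta|\le\delta\}.
\]
For each block $(i,j)$ and each $\sigma\in\Omega$ we choose a path in $\Omega$ ending at $\sigma$. If $i\ne j$ and $|\ang_{ij}(\theta)|<\frac\pi2$, it is the segment from $\sigma_0$. Otherwise it is a half-line from infinity, parallel to one of the two edges of $\Omega$. At a point $\tau\in\Omega$, the derivative of $\chi_{ij}$ in the direction $\beta$ has argument
\[
\ang_{ij}(\theta)+(\beta-\kmax\theta)-(1-k_{ij}/\kmax)(\arg\tau-\kmax\theta)+o(1).
\]
Fix a small $\delta$. For $i\ne j$ and large $|\sigma_0|$, the edge can then be chosen so that $\Re\chi_{ij}$ increases along every path at a rate of at least $c|\tau|^{1/\kmax-1}$. This includes the case $|\ang_{ij}(\theta)|=\frac\pi2$, because $1-k_{ij}/\kmax<1$.

Let $M>2\|\Lambda\|$, and let $H_*$ be a sufficiently long truncation of $\widehat H$. It is invertible for large $\sigma$, and $Y=H_*\widetilde Y$ gives
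\[
\frac{\d\widetilde Y}{\d\sigma}=\Big(\frac{\d E}{\d\sigma}E^{-1}+F\Big)\widetilde Y,\qquad F=\O(\sigma^{-M-2}).
\]
This is solved by $\widetilde Y=(I+W)E$ if
\[
W(\sigma)=\int^\sigma E(\sigma)E(\tau)^{-1}F(\tau)(I+W(\tau))E(\tau)E(\sigma)^{-1}\id\tau,
\]
each block being integrated along its own path. The factors $E$ multiply the norm of the block $(i,j)$ by at most
\[
C\big|\e^{\chi_{ij}(\tau)-\chi_{ij}(\sigma)}\big|\max(|\sigma/\tau|,|\tau/\sigma|)^{2\|\Lambda\|}\le C|\tau/\sigma|^M,
\]
where $\chi_{ii}=0$. On the half-lines this holds because $|\tau|\ge|\sigma|$. On the segments it holds for large $|\sigma_0|$ by the rate of increase of $\Re\chi_{ij}$. For large $|\sigma_0|$, the integral equation is therefore a contraction on analytic functions with the norm $\sup_\Omega|\sigma|^M\|W(\sigma)\|$.

We obtain solutions $H^{(M)}E$, where $H^{(M)}$ agrees with $\widehat H$ to an order that tends to infinity with $M$. This holds in closed subsectors of $|\arg u-\theta|<\delta/\kmax$, and $\delta$ does not depend on $M$. By fact (c) in the proof of Proposition \ref{propstokes}, any two $H^{(M)}$ with large $M$ differ by an exponentially small amount. Each of them is therefore asymptotic to $\widehat H$.
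\end{proof}

Let $(j,\varphi)$ be a valley, and write $q=q_j$ and $k=k_j$. Let $u(z)$ be the solution of $uq'(u)=-pz$ with $u(z)\sim\e^{\im\varphi}(pz/(k|\lambda_j|))^{1/k}$. Then $z^{-1/k}u(z)$ is a convergent power series in $z^{-1/k}$. Put $\psi(z)=pz\log u(z)+q(u(z))$, so that $\psi'(z)=p\log u(z)$.

\begin{lemma}\label{lemsaddle}
Let $g$ be piecewise continuous in $|\arg u-\varphi|<\pi/(2k)$. Suppose that, uniformly in closed subsectors, $g$ has at most a fixed power growth at $0$, and $g(u)=u^{-\mu}(\log u)^i(A+o(1))$ at infinity. Then, as $z\to\infty$ in $|\arg z|\le\frac\pi2-\delta$,
\[
\int_0^{[\arg u(z)]}u^{pz-1}\e^{q(u)}g(u)\id u=\Big(\frac{2\pi}{kpz}\Big)^{1/2}\e^{\psi(z)}u(z)^{-\mu}(\log u(z))^i(A+o(1)).
\]
The same holds with $\O(1)$ in place of $A+o(1)$ in both hypothesis and conclusion.
\end{lemma}

\begin{proof}
Write $q(u)=\sum_{l=1}^kQ_lu^l$ and $\phi_l(s)=s^l-1-l\log s$, and substitute $u=u(z)s$. For $s>0$ and $l\le k$ we have $0\le\phi_l(s)\le C\phi_k(s)$. Hence
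\[
pz\log u+q(u)-\psi(z)=\sum_{l=1}^kQ_lu(z)^l\phi_l(s)=-\frac{pz}k\phi_k(s)(1+o(1)),
\]
uniformly in $s>0$. The quotient of $g(u(z)s)$ by $u(z)^{-\mu}(\log u(z))^i$ is bounded by $C(s^C+s^{-C})$, and it tends to $A$ uniformly near $s=1$. Finally, $\phi_k(s)\sim\frac12k^2(s-1)^2$ as $s\to1$. Both assertions follow by putting $s=1+|z|^{-1/2}v$ and using dominated convergence.
\end{proof}

\end{document}
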